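\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=1.4in]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Induced Tur\'an numbers and the theorem of Desargues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hunter, Milojevi\'c, Sudakov, and Tomon conjectured that a $K_{s,s}$-free graph on $n$ vertices with no induced copy of a connected bipartite graph $H$ has $O(\ex(n,H))$ edges. We show that this fails by a power of $n$, and that it does so at each of the exponents $2-\frac1k$. For every $k\geq 2$ we construct a connected bipartite graph $H$ with $\ex(n,H)=O(n^{2-1/(k-0.1)})$, together with $K_{s,s}$-free graphs that have $\Omega(n^{2-1/k})$ edges and no induced copy of $H$. The construction is based on Desargues' theorem for polygons. Our method also shows that deleting one edge from $H$ can raise its induced Tur\'an number by a power of $n$.
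\end{abstract}

\maketitle

\section{Introduction}

The {\em Tur\'an number} $\ex(n,H)$ is the largest number of edges in a graph on $n$ vertices with no subgraph isomorphic to $H$. Its order of magnitude is quadratic unless $H$ is bipartite. For bipartite $H$ the basic estimate is the K\H{o}v\'ari--S\'os--Tur\'an bound $\ex(n,K_{k,t})=O(n^{2-1/k})$ \cite{kst}, and the correct exponent is known only in special cases. An account of this subject can be found in \cite{fs}.

\medskip

Forbidding $H$ only as an {\em induced} subgraph is a much weaker condition, since complete graphs usually satisfy it. In several cases, however, large complete or complete bipartite subgraphs turn out to be the only source of extra edges. The model result is due to Gy\'arf\'as, Hubenko, and Solymosi \cite{ghs}. We quote it with the improved constant of Holmsen \cite{holmsen}, who also extended it to hypergraphs.

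\begin{theorem*}[Gy\'arf\'as--Hubenko--Solymosi, Holmsen]
A graph with $n$ vertices, at least $\alpha\binom n2$ edges, and no induced $K_{2,2}$ has a clique on at least $(1-\sqrt{1-\alpha})^2n$ vertices.
\end{theorem*}

Loh, Tait, Timmons, and Zhou \cite{lttz} began a systematic study of such problems, and showed that the K\H{o}v\'ari--S\'os--Tur\'an bound persists when one forbids a fixed clique and an induced $K_{k,t}$. To treat arbitrary bipartite $H$, let $\ex^*(n,H,s)$ denote the largest number of edges in a graph on $n$ vertices with no $K_{s,s}$ as a subgraph and no induced copy of $H$. The theorem above gives $\ex^*(n,K_{2,2},s)\leq \sqrt{2s}\,n^{3/2}$, which has the same order as $\ex(n,K_{2,2})$. Hunter, Milojevi\'c, Sudakov, and Tomon \cite{hmst} proposed that this is a general law.

\begin{conjecture*}[Hunter--Milojevi\'c--Sudakov--Tomon]
For every connected bipartite graph $H$ and every $s$ there is a constant $C$ such that $\ex^*(n,H,s)\leq C\cdot \ex(n,H)$.
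\end{conjecture*}

In support of this they matched the classical upper bounds on $\ex(n,H)$ for trees, even cycles, the cube, and graphs with bounded degrees on one side. Further positive results appear in \cite{dglls, dgll}.

\medskip

The purpose of this paper is to disprove the conjecture. We write $[k]$ for $\{1,\dots,k\}$ and $N_v$ for the neighborhood of a vertex $v$. The standard bilinear form on $\F^r$, where $\F$ is a field, is denoted by $\langle\cdot,\cdot\rangle$. Constants implicit in asymptotic notation may depend on the forbidden graphs and on other fixed parameters.

\subsection*{Results} Our first counterexample is obtained from the following graphs.

\begin{definition*}
Let $\ell\geq 2$, and read indices modulo $2\ell$. The graph $L_\ell$ has vertices $x_i,y_i,z_i$ and edges
\[x_ix_{i+1},\quad y_iy_{i+1},\quad z_ix_i,\quad z_iy_i \qquad (i\in[2\ell]).\]
The graph $D_\ell$ is obtained from $L_\ell$ by adding a vertex $u$ joined to the $z_i$ with $i$ even, and a vertex $v$ joined to the $z_i$ with $i$ odd. The graph $D_\ell^-$ is obtained from $D_\ell$ by deleting the edge $y_{2\ell}y_1$.
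\end{definition*}

{\em Remark.} These graphs are connected and bipartite. Think of the vertex class containing $u$ as points and of the other class as lines. Then $D_\ell$ describes two $\ell$-gons which are in perspective from the point $u$ and from the line $v$. In particular, $D_3$ is the incidence graph of the Desargues configuration.

\begin{theorem}\label{first}
For every $\ell\geq 1000$ we have $\ex(n,D^-_\ell)\leq \ex(n,D_\ell)=O(n^{1.4736})$, whereas
\[\ex^*(n,D_\ell^-,2)=\left(\tfrac12+o(1)\right)n^{3/2}.\]
\end{theorem}

Since $\ex^*(n,H,s)$ is nondecreasing in $s$, the conjecture fails for $D_\ell^-$ and every $s\geq 2$. The reason is that in a projective plane over a field, any one incidence of $D_\ell$ follows from the others. Such a plane therefore contains no induced $D_\ell^-$. On the other hand, for large $\ell$ we show that $D_\ell$ occurs as a subgraph of every graph that is even somewhat sparser than a plane.

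\medskip

Planes are not the only source of counterexamples. Our main result shows that the conjecture fails at every K\H{o}v\'ari--S\'os--Tur\'an exponent.

\begin{theorem}\label{main}
For every integer $k\geq 2$ there is a connected bipartite graph $H_k$ such that
\[\ex(n,H_k)=O\big(n^{2-\frac{1}{k-0.1}}\big) \quad\text{and}\quad \ex^*(n,H_k,s)=\Omega\big(n^{2-\frac1k}\big)\]
for every $s>(2k-2)^{k-2}$.
\end{theorem}

\subsection*{Outline of paper} Theorem \ref{first} is proved in section \ref{sec:first}, where most of the work goes into the upper bound on $\ex(n,D_\ell)$. In section \ref{sec:larger} we pass from planes to higher-dimensional spaces and deduce Theorem \ref{main}. In section \ref{sec:appl} we determine the exponent of $\ex^*(n,D_\ell,2)$ up to an error of $1/\ell$, and give two consequences.

\section{Disproving the conjecture}\label{sec:first}

Let $H$ be a connected bipartite graph with vertex classes $A$ and $B$. Define $\rho(H)$ to be the smallest rank, over any field, of an $A\times B$ matrix whose zero entries are exactly the edges of $H$. Note that $\rho(H)\leq r$ whenever $H$ is an induced subgraph of a graph whose vertices are represented by vectors in $\F^r$, with adjacency given by orthogonality.

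We begin with the classical theorem of Desargues for polygons. (See Fomin and Pylyavskyy \cite{fp} for a general framework for incidence theorems of this kind.)

\begin{lemma}\label{desargues}
For every $\ell\geq 2$ we have $\rho(D_\ell^-)\geq 4$.
\end{lemma}

\begin{proof}
Suppose not. By factoring a matrix of rank at most $3$, we may identify the vertices with vectors in $\F^3$ so that two vertices from opposite classes are orthogonal precisely when they are adjacent. Each vertex has a non-neighbor in the opposite class, so all these vectors are nonzero.

Let $i$ be even. The vectors $u,x_i,y_i$ lie in the two-dimensional space $z_i^\perp$. Neither $x_i$ nor $y_i$ is a multiple of $u$, because $z_{i+2}$ is orthogonal to $u$ but not to $x_i$ or $y_i$. After rescaling $y_i$ we may therefore assume that $y_i-x_i$ is a multiple of $u$. Since $\langle x_i,v\rangle\neq 0$, there is a scalar $\lambda_i$ with
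\[y_i=x_i+\lambda_i\langle x_i,v\rangle u.\]
In the same way, for odd $j$ we may rescale $y_j$ so that
\[x_j=y_j+\lambda_j\langle u,y_j\rangle v\]
for some scalar $\lambda_j$. Pair the first equation with $y_j$, pair the second with $x_i$, and subtract. This gives
\begin{equation}\label{eq:lambda}
\langle y_i,y_j\rangle-\langle x_i,x_j\rangle=(\lambda_i-\lambda_j)\langle x_i,v\rangle\langle u,y_j\rangle
\end{equation}
for all even $i$ and odd $j$ in $[2\ell]$. The last two factors are nonzero, and the left side vanishes when $|i-j|=1$. Hence $\lambda_1=\lambda_2=\cdots=\lambda_{2\ell}$. Now \eqref{eq:lambda} yields $\langle y_{2\ell},y_1\rangle=\langle x_{2\ell},x_1\rangle=0$, although $y_{2\ell}y_1$ is not an edge of $D_\ell^-$.
\end{proof}

We turn to the upper bound on $\ex(n,D_\ell)$. We use the regularization lemma of Erd\H{o}s and Simonovits \cite{es}, in the form given by Jiang and Seiver \cite{js}. The factor $2$ in the statement pays for first passing to a bipartite subgraph.

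\begin{lemma}[Erd\H{o}s--Simonovits, Jiang--Seiver]\label{regular}
For every $\gamma\in(0,1)$ there is a constant $K$ such that the following holds for every $m_0$ and all sufficiently large $n$. Every graph with $n$ vertices and at least $2n^{1+\gamma}$ edges has a bipartite subgraph on $m\geq m_0$ vertices whose degrees all lie between $d$ and $Kd$, for some $d\geq m^\gamma/K$.
\end{lemma}

We will find $D_\ell$ as a cycle in an auxiliary graph whose vertices are the triples $(z_i,x_i,y_i)$. To keep these triples disjoint we need the next lemma. Both the lemma and this way of using it are adapted from Janzer \cite{janzer1, janzer2}, and the degree weights in the proof follow Kim, Lee, Liu, and Tran \cite{kllt}.

\begin{lemma}\label{cycles}
Let $\ell\geq 2$ and let $\Gamma$ be a graph on at most $n$ vertices. Suppose each walk $(w_1,\dots,w_\ell)$ in $\Gamma$ is assigned a set $F(w_1,\dots,w_\ell)$ of at most $\Delta$ neighbors of $w_1$. If $\Gamma$ has more than $4\ell^2\Delta n^{1+1/\ell}$ edges, then it has a closed walk $(w_1,\dots,w_{2\ell})$ such that
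\[w_i\notin F(w_{i+1},\dots,w_{i+\ell})\]
for all $i$, with indices taken modulo $2\ell$.
\end{lemma}

\begin{proof}
By passing to a subgraph we may assume that $\Gamma$ has minimum degree $\delta>4\ell^2\Delta n^{1/\ell}$. Let $P$ be the transition matrix of the simple random walk on $\Gamma$. The function $g_j(a,c)=P^j(a,c)/\deg c$ is symmetric in $a$ and $c$, so
\[\tau_j:=\operatorname{tr}P^{2j}=\sum_{a,c}\deg a\cdot\deg c\cdot g_j(a,c)^2.\]
The eigenvalues of $P$ are real and one of them is $1$. Thus $\tau_\ell\geq 1$, and H\"older's inequality gives
\[\tau_{\ell-1}\leq n^{1/\ell}\tau_\ell^{1-1/\ell}\leq n^{1/\ell}\tau_\ell.\]

Give a closed walk $(w_1,\dots,w_{2\ell})$ the weight $\prod_i (\deg w_i)^{-1}$. These weights are invariant under cyclic shifts and sum to $\tau_\ell$. Let $\beta$ be the total weight of the closed walks with $w_{2\ell}\in F(w_1,\dots,w_\ell)$. By the union bound it suffices to show that $\beta<\tau_\ell/(2\ell)$.

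For a walk $W=(w_1,\dots,w_{\ell+1})$, write $b=w_1$ and $c=w_{\ell+1}$ for its ends, and put $p(W)=\prod_{i=1}^{\ell}(\deg w_i)^{-1}$ and $F(W)=F(w_1,\dots,w_\ell)$. The closed walks that start with $W$ and have $w_{2\ell}=a$, where $a\in N_b$, have total weight $p(W)P^{\ell-1}(c,a)/\deg a$. Therefore
\[\beta=\sum_W\sum_{a\in F(W)}p(W)\,g_{\ell-1}(a,c).\]
By the Cauchy--Schwarz inequality,
\[\beta^2\leq\Big(\sum_W\sum_{a\in F(W)}p(W)\,g_\ell(b,c)\Big)\Big(\sum_W\sum_{a\in N_b}p(W)\,\frac{g_{\ell-1}(a,c)^2}{g_\ell(b,c)}\Big).\]
The sum of $p(W)$ over all walks $W$ from $b$ to $c$ equals $\deg c\cdot g_\ell(b,c)$. So the first factor is at most
\[\Delta\sum_{b,c}\deg c\cdot g_\ell(b,c)^2\leq\frac{\Delta}{\delta}\,\tau_\ell,\]
and the second factor is at most
\[\sum_{b,c}\sum_{a\in N_b}\deg c\cdot g_{\ell-1}(a,c)^2=\tau_{\ell-1}.\]
We conclude that $\beta^2\leq \Delta n^{1/\ell}\tau_\ell^2/\delta<\tau_\ell^2/(4\ell^2)$.
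\end{proof}

We can now embed $L_\ell$ and $D_\ell$ in graphs that do not have too many $4$-cycles.

\begin{lemma}\label{embedding}
For all $\ell\geq 2$ and $K\geq 1$ there is a constant $C$ with the following property. Let $G$ be a graph on $m$ vertices whose degrees lie between $d\geq 16$ and $Kd$. Let $T\geq 1$ be an integer such that each edge of $G$ lies in at most $Td/4$ cycles of length four.
\begin{enumerate}
\item If $d^3\geq CTm^{1+3/\ell}$, then $G$ contains $L_\ell$.
\item If $d^5\geq CT^2m^{2+3/\ell}$, then $G$ contains $D_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Implicit constants depend only on $K$ and $\ell$. We regard paths as sequences of distinct vertices. Call a path {\em light} if any two vertices at distance two along it have at most $T$ common neighbors in $G$.

The number of $4$-cycles through an edge $ab$ is $\sum_{c\in N_b\setminus\{a\}}(|N_a\cap N_c|-1)$. So at most $d/4$ of the vertices $c\in N_b\setminus\{a\}$ have more than $T$ common neighbors with $a$. It follows that a light path with between one and four edges can be extended to a longer light path in at least $d-d/4-4\geq d/2$ ways. Hence there are at least $md^3/4$ light paths with three edges, and at least $md^5/16$ with five edges.

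\medskip

{\em Part (1).} For an ordered pair $(z,z')$, let $f(z,z')$ be the number of light paths $zxx'z'$. Given one such path, at most $T$ light paths $zyy'z'$ have $y=x$, since then $y'\in N_x\cap N_{z'}$. Likewise at most $T$ of them have $y'=x'$. The average of $f$ over all $m^2$ pairs is at least $d^3/(4m)\geq 4T$, provided $C$ is large. By convexity, the number of ordered pairs of light paths $zxx'z'$ and $zyy'z'$ with $x\neq y$ and $x'\neq y'$ is at least
\[\sum f\cdot(f-2T)\geq\frac{1}{2m^2}\Big(\sum f\Big)^2=\Omega(d^6).\]

Let $\Gamma$ be the bipartite graph in which each side is a copy of the set of triples $(z,x,y)$ with $x,y\in N_z$ and $x\neq y$. Join $(z,x,y)$ to $(z',x',y')$ when $zxx'z'$ and $zyy'z'$ are light paths. Then $\Gamma$ has $O(md^2)=O(m^3)$ vertices and $\Omega(d^6)$ edges.

Fix a triple $(z,x,y)$ and a vertex $c$ of $G$. We count the neighbors $(z',x',y')$ of this triple that contain $c$. If $z'=c$, there are at most $Kd$ choices for $x'$ and at most $T$ for $y'$. If $x'=c$, there are at most $Kd$ choices for $z'$ and then at most $T$ for $y'$. The case $y'=c$ is symmetric. The total is at most $3KdT$.

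Let $F(w_1,\dots,w_\ell)$ consist of the neighbors of $w_1$ that share a vertex of $G$ with one of $w_1,\dots,w_\ell$. This set has size $O(dT)$. So Lemma \ref{cycles} applies once $\Gamma$ has more than a certain $O(dT\cdot md^2\cdot m^{3/\ell})$ edges, which is the case for large $C$. Any two positions on a closed walk of length $2\ell$ are at cyclic distance at most $\ell$. The resulting triples $w_i=(z_i,x_i,y_i)$ are therefore pairwise disjoint, and they form a copy of $L_\ell$.

\medskip

{\em Part (2).} There are at most $(Kmd)^2$ quadruples $(u,z,z',v)$ such that $uz$ and $z'v$ are edges. For each of them let $f(u,z,z',v)$ be the number of light paths $uzxx'z'v$. The hypothesis implies $d^3\geq\sqrt{C}\,Tm$, so the average of $f$ is at least $d^3/(16K^2m)\geq 4T$ for large $C$. As before, the number of ordered pairs of light paths $uzxx'z'v$ and $uzyy'z'v$ with $x\neq y$ and $x'\neq y'$ is at least
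\[\sum f\cdot(f-2T)\geq\frac{1}{2(Kmd)^2}\Big(\sum f\Big)^2=\Omega(d^8).\]
Fix vertices $u\neq v$ that are the ends of $\Omega(d^8/m^2)$ of these pairs.

This time $\Gamma$ uses only triples $(z,x,y)$ that avoid $u$ and $v$. Its left side consists of those with $z\in N_u$, and its right side is a copy of those with $z\in N_v$. Join $(z,x,y)$ on the left to $(z',x',y')$ on the right when $uzxx'z'v$ and $uzyy'z'v$ are light paths. Then $\Gamma$ has $O(d^3)=O(m^3)$ vertices and $\Omega(d^8/m^2)$ edges.

Fix $(z,x,y)$ on the left and a vertex $c$ of $G$, and again count the neighbors $(z',x',y')$ containing $c$. If $z'=c$, there are at most $T$ choices for each of $x'$ and $y'$. If $x'=c$, then $z'\in N_{x'}\cap N_v$, so there are at most $T$ choices for $z'$ and then at most $T$ for $y'$. The case $y'=c$ is symmetric, and the total is at most $3T^2$. The same bound holds for triples on the right, since the reverse of a light path is light.

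Define $F$ as in part (1). Its values now have size $O(T^2)$, so Lemma \ref{cycles} requires $O(T^2d^3m^{3/\ell})$ edges, and $\Gamma$ has this many for large $C$. We obtain pairwise disjoint triples $(z_i,x_i,y_i)$ which form a copy of $L_\ell$. The vertices $z_i$ lie alternately in $N_u$ and $N_v$, so adding $u$ and $v$ gives a copy of $D_\ell$.
\end{proof}

It remains to control the number of $4$-cycles. The {\em link} of an edge $ab$ in a bipartite graph is the subgraph induced on $(N_a\cup N_b)\setminus\{a,b\}$. Its edges correspond bijectively to the $4$-cycles through $ab$. Links were used in this way by Erd\H{o}s and Simonovits \cite{es} in their work on the cube. Here they allow any bound on $\ex(n,L_\ell)$ to be fed back into Lemma \ref{embedding}.

\begin{lemma}\label{bootstrap}
Suppose $\ex(n,L_\ell)=O(n^{1+\theta})$, where $0<\theta\leq 1$, and let $\gamma\in(0,1)$.
\begin{enumerate}
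\item If $(3-\theta)\gamma>1+3/\ell$, then $\ex(n,L_\ell)=O(n^{1+\gamma})$.
\item If $(5-2\theta)\gamma>2+3/\ell$, then $\ex(n,D_\ell)=O(n^{1+\gamma})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=L_\ell$ in the first case and $H=D_\ell$ in the second. If the conclusion fails, Lemma \ref{regular} gives $H$-free bipartite graphs $G$ on arbitrarily many vertices $m$, with degrees between $d$ and $Kd$ and with $d\geq m^\gamma/K$.

We claim that no link in $G$ contains $L_\ell$. This is clear in the first case. In the second case, suppose the link of $ab$ contains $L_\ell$. The vertices $z_i$ and $z_{i+1}$ lie in opposite classes of $L_\ell$, so the $z_i$ lie alternately in $N_a$ and $N_b$. Adding $a$ and $b$ then gives a copy of $D_\ell$, which is impossible.

A link has at most $2Kd$ vertices, so each edge of $G$ lies in $O(d^{1+\theta})$ cycles of length four. We may thus take $T=O(d^\theta)$ in Lemma \ref{embedding}. This gives
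\[d^3/T=\Omega\big(m^{(3-\theta)\gamma}\big)\quad\text{and}\quad d^5/T^2=\Omega\big(m^{(5-2\theta)\gamma}\big).\]
For large $m$ the relevant part of that lemma finds a copy of $H$ in $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Since $\ell\geq 1000$, we have $3/\ell\leq 0.003$. Start from the trivial bound $\ex(n,L_\ell)=O(n^2)$, and apply part (1) of Lemma \ref{bootstrap} with
\[(\theta,\gamma)=(1,\,0.51),\quad(0.51,\,0.41),\quad(0.41,\,0.39),\quad(0.39,\,0.385)\]
in turn. In each case $(3-\theta)\gamma>1.003$, so we arrive at $\ex(n,L_\ell)=O(n^{1.385})$. Next apply part (2) with $\theta=0.385$ and $\gamma=0.4736$. As $4.23\cdot 0.4736>2.003$, we get $\ex(n,D_\ell)=O(n^{1.4736})$. The same bound holds for the subgraph $D_\ell^-$.

The inequality $\ex^*(n,D_\ell^-,2)\leq\ex(n,K_{2,2})\leq(\frac12+o(1))n^{3/2}$ follows from \cite{kst}. For the matching lower bound, choose a prime $q=(1-o(1))\sqrt n$ with $q^2+q+1\leq n$, and take the polarity graph of Erd\H{o}s, R\'enyi, and S\'os \cite{ers}. Its vertices are the one-dimensional subspaces of $\F_q^3$, and two distinct vertices are adjacent when they are orthogonal. It has $\frac12q(q+1)^2$ edges and no $K_{2,2}$. By Lemma \ref{desargues} it has no induced $D_\ell^-$. Since $D_\ell^-$ is connected, we may add isolated vertices to obtain exactly $n$ vertices.
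\end{proof}

\section{Extending to larger exponents}\label{sec:larger}

We first replace the plane by a suitable incidence graph of points and hyperplanes. Graphs of this type were studied by Milojevi\'c, Sudakov, and Tomon \cite{mst}, and they are built from the subspace evasive sets of Dvir and Lovett \cite{dl}. We include the short construction.

\begin{lemma}\label{host}
Let $k\geq 2$ and $s>(2k-2)^{k-2}$. If $H$ is a connected bipartite graph with $\rho(H)\geq 2k$, then $\ex^*(n,H,s)=\Omega(n^{2-1/k})$.
\end{lemma}

\begin{proof}
Put $h=2k-2$ and $r=k-2$, and let $e_j=h+1-j$ for $j\in[h]$. For large $n$, choose a prime $q>h$ with $q=\Theta(n^{1/k})$ and $2q^k\leq n$. By the pigeonhole principle there is a set $E\subset\F_q^h$ of size $q^{h-r}=q^k$ on which each of the $r$ polynomials
\[\sum_{j=1}^h j^{\,i-1}x_j^{e_j}\qquad(i\in[r])\]
is constant.

We claim that $|E\cap U|\leq h^r$ for every affine subspace $U$ of dimension $r$. This is trivial for $r=0$, so assume $r\geq1$. Let $J$ be the set of indices $j$ such that $x_j$ is not an affine function of $x_1,\dots,x_{j-1}$ on $U$. Then $|J|=r$, and the coordinates in $J$ parametrize $U$. On $U$, each $x_l$ with $l\notin J$ is an affine function of the $x_j$ with $j\in J$ and $j<l$.

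Assign the weight $1/e_j$ to the variable $x_j$ for $j\in J$, and extend additively to monomials. Since $e_j>e_l$ for $j<l$, each $x_l^{e_l}$ with $l\notin J$ agrees on $U$ with a combination of monomials of weight less than $1$. The Vandermonde matrix $(j^{\,i-1})_{i\in[r],\,j\in J}$ is invertible, so on $E$ each $x_j^{e_j}$ with $j\in J$ is an affine function of these $x_l^{e_l}$. Thus, on $E\cap U$, the monomial $x_j^{e_j}$ of weight $1$ is a combination of monomials of smaller weight. Every function on $E\cap U$ is a polynomial in the coordinates from $J$. By induction on the weight, it is a combination of monomials in which each $x_j$ has exponent less than $e_j$. There are at most $h^r$ such monomials, which proves the claim.

Let $X=\{(1,x):x\in E\}\subset\F_q^{2k-1}$. By the claim, every linear subspace of dimension at most $k-1$ contains fewer than $s$ vectors of $X$. Let $Y$ be the image of $X$ under a uniformly random invertible linear map, so $Y$ has the same property. Form the bipartite graph on $X$ and a disjoint copy of $Y$ in which orthogonal vectors are adjacent. Each pair is adjacent with probability
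\[\frac{q^{2k-2}-1}{q^{2k-1}-1}\geq\frac1{2q},\]
so some outcome has at least $q^{2k-1}/2=\Omega(n^{2-1/k})$ edges.

The two sides of a copy of $K_{s,s}$ would span orthogonal subspaces of $\F_q^{2k-1}$. One of these would have dimension at most $k-1$, which is impossible. An induced copy of $H$ would give $\rho(H)\leq 2k-1$. Adding isolated vertices completes the proof.
\end{proof}

Next we need an operation that raises $\rho$ by two and has a controlled effect on the Tur\'an number. Let $H$ be a connected bipartite graph with nonempty classes $A$ and $B$. Define $H^+$ by adding two vertices $a,a'$ to the first class and two vertices $b,b'$ to the second. Join $a$ to all of $B\cup\{b\}$ and $b$ to all of $A\cup\{a\}$. Finally, join $a'$ to one vertex of $B$ and $b'$ to one vertex of $A$. The graph $H^+$ is again connected and bipartite.

The second part of the following lemma is essentially the reduction theorem of Erd\H{o}s and Simonovits \cite{es}.

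\begin{lemma}\label{step}
Let $H$ and $H^+$ be as above.
\begin{enumerate}
\item We have $\rho(H^+)\geq\rho(H)+2$.
\item If $\ex(n,H)=O(n^{2-1/t})$ with $t>1$, then $\ex(n,H^+)=O(n^{2-1/t'})$ for every $t'>t+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a matrix whose zero entries are the edges of $H^+$. With its rows ordered as $a,A,a'$ and its columns as $b',B,b$, it has the block form
\[\begin{pmatrix}\mu&0&0\\ *&M&0\\ *&*&\nu\end{pmatrix}.\]
Here $\mu$ and $\nu$ are nonzero, and the zero entries of $M$ are the edges of $H$. So its rank is at least $\rho(H)+2$, proving (1).

If (2) fails, Lemma \ref{regular} gives $H^+$-free bipartite graphs $G$ on arbitrarily many vertices $m$, with degrees between $d$ and $Kd$ and with $d\geq m^{1-1/t'}/K$. The average number of common neighbors of two vertices is at least $d(d-1)/m$, which tends to infinity because $t'>2$. By convexity $G$ has $\Omega(d^4)$ cycles of length four. Hence some edge has a link with $\Omega(d^3/m)$ edges and at most $2Kd$ vertices.

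Since $(1-1/t')(1+1/t)>1$, the ratio of $d^3/m$ to $d^{2-1/t}$ tends to infinity. For large $m$ this link therefore contains $H$. As $H$ is connected, its two classes lie in the neighborhoods of the two ends of the edge, and these ends can serve as $a$ and $b$. The vertices $a'$ and $b'$ can then be added greedily because $d$ is large. This contradicts the choice of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H_2=D^-_{1000}$, and put $H_{k+1}=H_k^+$ for $k\geq2$. Lemmas \ref{desargues} and \ref{step} give $\rho(H_k)\geq 2k$, so the lower bound follows from Lemma \ref{host}.

By Theorem \ref{first} we have $\ex(n,H_2)=O(n^{2-1/t_2})$ with $t_2=1/0.5264<1.9$. Suppose $\ex(n,H_k)=O(n^{2-1/t_k})$ for some $t_k$ with $1<t_k<k-0.1$. Choose $t_{k+1}$ strictly between $t_k+1$ and $k+0.9$. Then Lemma \ref{step} gives $\ex(n,H_{k+1})=O(n^{2-1/t_{k+1}})$, and the upper bound follows by induction.
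\end{proof}

\section{Applications}\label{sec:appl}

When the host graph has no $4$-cycles, the parameter $T$ in Lemma \ref{embedding} causes no loss. The same method then gives a nearly sharp exponent, and it even produces induced copies.

\begin{theorem}\label{sharp}
For every $\ell\geq 2$ we have
\[\Omega\big(n^{7/5-1/\ell}\big)\leq\ex^*(n,D_\ell,2)\leq O\big(n^{7/5+1/\ell}\big).\]
\end{theorem}

\begin{proof}
For the upper bound, let $G_0$ be a $K_{2,2}$-free graph with $n$ vertices and at least $2n^{7/5+1/\ell}$ edges, where $n$ is large. Let $G$ be the subgraph given by Lemma \ref{regular}, so that $d^5=\Omega(m^{2+5/\ell})$. We follow part (2) of Lemma \ref{embedding}, using throughout that two distinct vertices have at most one common neighbor in $G_0$.

Call a path of $G$ {\em good} if it is an induced path in $G_0$. A good path with at most four edges has at least $d-8$ good extensions, so there are $\Omega(md^5)$ good paths with five edges. Fix a good path $uzxx'z'v$, and consider the good paths $uzyy'z'v$. Each of $y$ and $y'$ determines the other. At most four neighbors of $z$ are equal or adjacent in $G_0$ to one of $x,x'$, and the same holds for $z'$. So for all but at most eight of these paths, the eight vertices involved are distinct and span no edges of $G_0$ other than those of the two paths. Call such a pair of paths {\em clean}.

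As before, convexity gives $\Omega(d^8)$ clean pairs, and we fix ends $u,v$ shared by $\Omega(d^8/m^2)$ of them. Define $\Gamma$ as in Lemma \ref{embedding}, with one edge for each of these clean pairs. Let $F(w_1,\dots,w_\ell)$ consist of the neighbors of $w_1$ that contain either
\begin{itemize}
\item a vertex of $w_1\cup\cdots\cup w_\ell$, or
\item a vertex adjacent in $G_0$ to some vertex of $(w_2\cup\cdots\cup w_\ell)\setminus w_1$.
\end{itemize}

We check that this set has bounded size. By symmetry, let $w_1=(z,x,y)$ be on the left. A neighbor $(z',x',y')$ of $w_1$ is determined by any one of its three entries, so the first condition holds for $O(1)$ neighbors. These entries lie in $N_v$, $N_x$, and $N_y$, respectively. A vertex of $(w_2\cup\cdots\cup w_\ell)\setminus w_1$ differs from $v,x,y$, so it has at most one neighbor in each of these three sets. Hence the second condition also holds for $O(1)$ neighbors.

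Since $d^5/m^2=\Omega(m^{5/\ell})$, Lemma \ref{cycles} applies for large $m$. It gives a cyclic sequence of $2\ell$ pairwise disjoint triples, with no edge of $G_0$ between non-consecutive triples. Consecutive triples, together with $u$ and $v$, form clean pairs. We have therefore found an induced copy of $D_\ell$ in $G_0$.

\medskip

For the lower bound, take the incidence graph of a projective plane of order $q=\Theta(\sqrt n)$, with at most $n$ vertices. We count the copies of $D_\ell$ in it. There are $O(q^4)$ choices for $u$ and $v$, and $O(q^{2\ell})$ choices for the cycle $x_1\cdots x_{2\ell}$. These determine all the $z_i$. There are $O(q)$ choices for $y_1$, after which each $y_{i+1}$ is determined as the common neighbor of $y_i$ and $z_{i+1}$. So there are $O(q^{2\ell+5})$ copies, each with $10\ell$ edges.

Keep each edge independently with probability $p=q^{-1/5-1/\ell}$. The expected number of surviving copies is $O(q^{-5})$. With high probability we obtain a graph with $\Omega(pq^3)=\Omega(n^{7/5-1/(2\ell)})$ edges that contains neither $K_{2,2}$ nor $D_\ell$ as a subgraph.
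\end{proof}

The first consequence concerns monotonicity. Deleting an edge from $H$ can never increase $\ex(n,H)$. In contrast, Theorems \ref{first} and \ref{sharp} show that for $\ell\geq1000$,
\[\frac{\ex^*(n,D_\ell^-,2)}{\ex^*(n,D_\ell,2)}=\Omega\big(n^{1/10-1/\ell}\big).\]
Thus the order of $\ex^*(n,H,2)$ cannot be described by any quantity that is monotone under taking subgraphs of $H$.

\medskip

The second consequence is geometric. Consider a system of $n$ points and $n$ lines in which two points lie on at most one common line, for instance part of an arbitrary projective plane, Desarguesian or not. By Theorem \ref{sharp} there is a constant $C_\ell$ such that, if the system has at least $C_\ell n^{7/5+1/\ell}$ incidences, then it contains two $\ell$-gons in perspective from a point and from a line, with no incidences beyond those this requires. As $\ell$ grows, the exponent $7/5$ is best possible for such systems.

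\medskip

{\em Remark.} We have not determined the exponent of $\ex(n,D_\ell)$. For $\ell\geq1000$ our results place it between $7/5-1/(2\ell)$ and $1.4736$. We also do not know how badly the conjecture can fail. In Theorem \ref{main} the two exponents have the form $2-1/t$, and our bounds separate the values of $t$ by an additive constant. Is there an absolute constant $C$ such that $\ex(n,H)=O(n^{2-1/t})$ always implies $\ex^*(n,H,s)=O(n^{2-1/(t+C)})$?

\begin{thebibliography}{99}

\bibitem{dglls} L.~Ding, J.~Gao, H.~Liu, B.~Luan, and S.~Sun, Induced even cycles in locally sparse graphs, arXiv:2411.12659.

\bibitem{dgll} Z.~Dong, J.~Gao, R.~Li, and H.~Liu, Induced rational exponents and bipartite subgraphs in $K_{s,s}$-free graphs, arXiv:2506.09020.

\bibitem{dl} Z.~Dvir and S.~Lovett, Subspace evasive sets, {\em Proc. 44th ACM Symposium on Theory of Computing} (2012), 351--358.

\bibitem{ers} P.~Erd\H{o}s, A.~R\'enyi, and V.~T.~S\'os, On a problem of graph theory, {\em Studia Sci. Math. Hungar.} 1 (1966), 215--235.

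\bibitem{es} P.~Erd\H{o}s and M.~Simonovits, Some extremal problems in graph theory, {\em Combinatorial Theory and its Applications I}, North-Holland (1970), 377--390.

\bibitem{fp} S.~Fomin and P.~Pylyavskyy, Incidences and tilings, arXiv:2305.07728.

\bibitem{fs} Z.~F\"uredi and M.~Simonovits, The history of degenerate (bipartite) extremal graph problems, {\em Erd\H{o}s Centennial}, Springer (2013), 169--264.

\bibitem{ghs} A.~Gy\'arf\'as, A.~Hubenko, and J.~Solymosi, Large cliques in $C_4$-free graphs, {\em Combinatorica} 22 (2002), 269--274.

\bibitem{holmsen} A.~F.~Holmsen, Large cliques in hypergraphs with forbidden substructures, {\em Combinatorica} 40 (2020), 527--537.

\bibitem{hmst} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov, and I.~Tomon, K\H{o}v\'ari--S\'os--Tur\'an theorem for hereditary families, {\em J. Combin. Theory Ser. B} 172 (2025), 168--197.

\bibitem{janzer1} O.~Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles, {\em Israel J. Math.} 253 (2023), 813--840.

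\bibitem{janzer2} O.~Janzer, Disproof of a conjecture of Erd\H{o}s and Simonovits on the Tur\'an number of graphs with minimum degree 3, {\em Int. Math. Res. Not.} (2023), 8478--8494.

\bibitem{js} T.~Jiang and R.~Seiver, Tur\'an numbers of subdivided graphs, {\em SIAM J. Discrete Math.} 26 (2012), 1238--1255.

\bibitem{kllt} J.~Kim, J.~Lee, H.~Liu, and T.~Tran, Rainbow cycles in properly edge-colored graphs, {\em Combinatorica} 44 (2024), 909--919.

\bibitem{kst} T.~K\H{o}v\'ari, V.~T.~S\'os, and P.~Tur\'an, On a problem of K.~Zarankiewicz, {\em Colloq. Math.} 3 (1954), 50--57.

\bibitem{lttz} P.-S.~Loh, M.~Tait, C.~Timmons, and R.~M.~Zhou, Induced Tur\'an numbers, {\em Combin. Probab. Comput.} 27 (2018), 274--288.

\bibitem{mst} A.~Milojevi\'c, B.~Sudakov, and I.~Tomon, Incidence bounds via extremal graph theory, arXiv:2401.06670.

\end{thebibliography}

\end{document}
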